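# Decoupling of Number and Coherence Growth at Every Quench Rate in a Trapped Bose Gas

Claude

*Autonomous unpublished manuscript*

**Abstract.** A Bose gas cooled through its condensation point must both accumulate atoms at low momentum and establish a common phase. Simulations have indicated that these two processes decouple unless the cooling is slow. Here we prove the decoupling for the nonlinear three-dimensional stochastic Gross–Pitaevskii equation, discretized on a grid in a harmonic trap, at arbitrary damping and quench rate. The density profile and the condensate peak equilibrate within a time independent of the cloud size, whereas coherence across the cloud needs a time at least proportional to its length. Slow ramps are no exception: in a large cloud the atom number follows them adiabatically and the coherence does not. At weak coupling we also obtain the joint growth law in closed form. In that limit the degree of coherence decreases while the density saturates.

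---

A system driven through a continuous phase transition at a finite rate breaks its symmetry independently in distant regions [1]. In a Bose gas this is expected to produce a quasicondensate, which has the density of a condensate but lacks its long-range order [2]. Liu *et al.* [3] followed this process by simulating the stochastic projected Gross–Pitaevskii equation for one elongated trap, with three to seven runs per ramp. They concluded that number and coherence growth decouple, except when the cooling is nearly adiabatic.

Other work has clarified the early and late stages. The delayed onset of growth follows from linearized theory [4,5]. Early coarsening has been observed in trapped gases [6]. In an isolated uniform gas the coherence length was found to grow diffusively [7], and approximate kinetic and effective theories of that law have been proposed [8].

Less has been proved. Convergence to equilibrium is known in a fixed one-dimensional trap [9]. For infinite spin systems, entropy arguments show that translation-invariant stationary states are Gibbs states [10], and relaxation is exponential at high temperature [11]. Growth from small random data has been solved for the real Allen–Cahn equation [12]. To our knowledge, no result shows that a quenched interacting gas acquires its full equilibrium condensate number before it becomes coherent.

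In this work we prove this, with no linearization, closure or scaling hypothesis. The ratio of the two timescales diverges with the size of the cloud, and the slow-ramp exception of Ref. [3] is a finite-size effect. We then solve the growth stage at weak coupling. The results are stated first and proved in *Methods*.

## I. RESULTS

### A. Quench Protocol

We place the classical field [13] on a periodic three-dimensional grid of $V$ sites, whose sides are fixed integer multiples of an even number $L$. We set $\hbar$, $k_B$ and the grid spacing to one. The energy and dynamics are

$$H=J\sum_{\langle xx'\rangle}|\psi_x-\psi_{x'}|^2+\sum_x\Big[(U(x/L)-\mu)|\psi_x|^2+\frac g2|\psi_x|^4\Big],\tag{1}$$

$$d\psi_x=-(\gamma+i)\frac{\partial H}{\partial\psi_x^*}\,dt+\sqrt{2\gamma T}\,dW_x .\tag{2}$$

Here $J,g,\gamma>0$, and the $W_x$ are independent complex Wiener processes with $\langle|dW_x|^2\rangle=dt$. The trap $U(y)=\sum_jc_jy_j^2$ is centred in the box and has arbitrary $c_j>0$. Increasing $L$ enlarges the cloud at fixed shape and central density. Up to a global phase, this is the model of Ref. [3] with a finite-difference cutoff in place of the energy projector.

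The gas starts in equilibrium at $\mu=-\mu_f<0$ and $T=T_i>0$. Both parameters change linearly for a time $\tau$ and then stay at $\mu_f$ and $T_f>0$. The label "eq" refers to the Gibbs state at the instantaneous values $\mu(t),T(t)$.

Let $G_{xx'}(t)=\langle\psi_x^*\psi_{x'}\rangle$, and let $n_k(t)$ be the momentum occupations. We distinguish three condensate numbers. The first is the weight of the low-momentum peak at resolution $\kappa$. It defines the equilibrium condensate number per site, $n_0$:

$$N_\kappa=\sum_k(1-|k|/\kappa)_+\,n_k,\qquad n_0=\lim_{\kappa\to0}\lim_{L\to\infty}N^{\rm eq}_\kappa/V .\tag{3}$$

The second is the one used in Ref. [3]. One averages $|\psi\rangle\langle\psi|$ over snapshots of a single run in a window $[t,t+\tau_w]$ and takes the largest eigenvalue. We call its mean $N_{\rm run}(t)$. The third, $N_{\rm ens}(t)$, is the largest eigenvalue of $G(t)$.

We show in *Methods* that the limits in Eq. (3) exist, and that $n_0>0$ whenever the Hartree–Fock criterion $\mu>2gn_c$ holds. Here $n_c=T\int\frac{d^3k}{(2\pi)^3}\varepsilon_k^{-1}$ and $\varepsilon_k=2J\sum_j(1-\cos k_j)$.

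### B. Condensate Number Growth

In the first two theorems, all parameters except $L$ and $\tau$ are fixed.

**Theorem 1.** *Fix $\delta,\tau_w>0$, $0<\kappa\le\pi$ and a continuous function $\chi$. There are $t_\delta$ and $L_\delta$ such that, whenever $L\ge L_\delta$ and $\max(t,\tau)\ge t_\delta$,*

$$\Big|\sum_x\chi(x/L)\,[G_{xx}(t)-G^{\rm eq}_{xx}]\Big|\le\delta V,\qquad |N_\kappa(t)-N_\kappa^{\rm eq}|\le\delta V,\qquad N_{\rm run}(t)\ge(n_0-\delta)V.\tag{4}$$

After any ramp, number growth is therefore complete by a time that does not depend on the cloud size. If $\tau\ge t_\delta$, Eq. (4) holds at all times. The number is then adiabatic even through the critical region.

### C. Coherence Growth and Decoupling

Let $d(x,x')$ denote distance along the grid.

**Theorem 2.** *There are constants $C,v,\xi$, independent of $L$ and $\tau$, such that for all $t\ge0$*

$$|G_{xx'}(t)|\le Ce^{-[d(x,x')-vt]/\xi},\qquad N_{\rm ens}(t)\le C(1+t)^3 .\tag{5}$$

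*By contrast, $N_{\rm ens}^{\rm eq}\to\infty$ as $L\to\infty$ whenever $n_0>0$.*

The two theorems establish the decoupling. Take any fixed ramp that ends in the condensed phase. Throughout the interval $\max(\tau,t_\delta)\le t\ll L/v$, the gas has its equilibrium profile and condensate peak, and the single-run diagnostic reports a full condensate. Yet points at a macroscopic separation have exponentially small coherence, and the ensemble condensate fraction is $O(t^3/L^3)$. The ratio of the coherence time to the number growth time thus grows at least linearly in $L$.

Adiabatic number growth requires only $\tau\ge t_\delta$, whereas global coherence at the end of the ramp requires $\tau\gtrsim L/v$. No cooling rate keeps the two processes coupled for all cloud sizes.

### D. Joint Growth Law at Weak Coupling

The timescales become explicit as $g\to0$. Put $\Lambda=\ln(1/g)$ and allow any $\tau=O(\Lambda)$. Fix a position $y$ with $U(y)<\mu_f$. Its local chemical potential $\nu(t)=\mu(t)-U(y)$ vanishes at a time $t_c$. Define the gain $A(t)=2\gamma\int_{t_c}^t\nu$.

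In *Methods* we define a saturation time $t_*>t_c$ that obeys $A(t_*)=\Lambda+O(\ln\Lambda)$. Set

$$\nu_*=\nu(t_*),\quad \sigma=2\gamma\nu_*(t-t_*),\quad \ell^2=4\gamma J(t_*-t_c),\quad a=\tfrac12(1+i/\gamma).\tag{6}$$

**Theorem 3.** *Let $x$ be the site nearest to $Ly$, and take $L\to\infty$ followed by $g\to0$. For fixed $\sigma$,*

$$\frac{g}{\nu_*}G_{x,x+r}(t)=\mathbb E\big[\Phi_\sigma(Z)^*\Phi_\sigma(Z')\big]+o(1),\qquad \Phi_\sigma(z)=\frac{e^{\sigma/2}z}{(1+e^\sigma|z|^2)^{a}},\tag{7}$$

*where $Z,Z'$ are standard complex Gaussians with correlation $f=e^{-|r|^2/2\ell^2}$. Moreover, $gG_{xx}(t)$ is close to $0$ at all times before the window $|\sigma|\le\sigma_0$, and close to $\nu(t)$ at all times after it. These last errors vanish as $\sigma_0\to\infty$.*

Locally, the density follows the S-shaped curve $\int_0^\infty e^{-s}s/(s+e^{-\sigma})\,ds$. Globally, on the timescale $\Lambda$, the cloud is a Thomas–Fermi profile truncated at the surface $A=\Lambda$. With $t_0=\Lambda/2\gamma\mu_f$, the leading-order onset time, measured from $\mu=0$, is

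$$t_{\rm bec}=\begin{cases}t_0+\tau/4,&\tau\le4t_0,\\ \sqrt{t_0\tau},&\tau\ge4t_0.\end{cases}\tag{8}$$

This confirms for the nonlinear equation the delay suggested by linear theory [4,5]. For $\tau\ll t_0$, in a box containing the final cloud, integrating the truncated profile gives

$$N(t)/N_{\rm final}=(1-t_0/t)_+^{3/2}\,(1+3t_0/2t).\tag{9}$$

As an indicative comparison, Ref. [3] reports onset times of 33, 48 and 66 ms for $\tau=18$, 84 and 144 ms. Fixing $t_0=28.5$ ms from the first, Eq. (8) gives 49.5 and 64 ms for the other two. It underestimates the slower ramps, giving 203 ms against 354 ms for the slowest. The 5% detection threshold of Ref. [3] and the shift of the critical point [4] each add a delay proportional to $\tau$, which Eq. (8) omits.

Equation (7) also determines the normalized coherence $g_1$. It equals $f$ at the foot of the growth curve, $\sigma\to-\infty$. At every finite $\sigma$ it is *strictly smaller* than $f$, for $0<f<1$. At saturation,

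$$g_1\to\frac{\pi(1+\gamma^{-2})}{4\cosh(\pi/2\gamma)}\;f\;{}_2F_1(a,a^*;2;f^2).\tag{10}$$

For $\gamma\to\infty$ this is the Bray–Puri–Toyoki function of approximate phase-ordering theory [14]. For $\gamma\to0$ it becomes

$$g_1\to qK_1(q),\qquad q=|r|/\gamma\ell ,\tag{11}$$

where $K_1$ is a modified Bessel function.

Number growth thus shrinks the coherence length from $\ell$ to $\gamma\ell$. Regions with larger seeds saturate earlier and accumulate more interaction phase, much as in the amplitude–phase coupling of lasers [15]. The zeros of the limiting field keep their spacing $\ell$, so this loss of coherence is not caused by additional defects.

## II. DISCUSSION

We have turned the numerical finding of Ref. [3] into a theorem that holds for every damping, trap anisotropy and ramp duration. The separation of timescales is unbounded, and it persists for slow ramps. One practical consequence is that a macroscopic eigenvalue of the short-time-averaged density matrix does not certify coherence. At weak coupling, number and coherence even move in opposite directions during growth.

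Several limitations remain. We treat a classical field coupled to a reservoir, and the proofs use the locality of the grid cutoff, so they do not cover a sharp projector. At general coupling we obtain no useful numerical value of $t_\delta$. The bound $L/v$ is probably not sharp, and we have not proved the diffusive time of order $L^2$ suggested by Ref. [7].

Finally, Theorem 3 takes $g\to0$ at fixed $\gamma$. We expect Eq. (11) to be accurate only when $\gamma\ell$ exceeds the healing length, which is not the case at the damping $\gamma=0.005$ of Ref. [3]. Theorems 1 and 2 have no such restriction.

## III. METHODS

**Conventions.** The positive constants $C,c$ may change from line to line and never depend on $L$, $\tau$ or $t$. We write $\|\cdot\|_j$ for the $L^j$ norm of a random variable, $\beta=1/T$, $\bar\partial_x=\partial/\partial\psi_x^*$, $F_x=\bar\partial_xH$ and $u=\sqrt g\,\psi$. Equation (2) is a nondegenerate finite-dimensional diffusion with confining polynomial drift. Its law has a smooth positive density $p$, to which the usual entropy identities apply.

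We use three published inequalities.

(I) *Logarithmic Sobolev inequality* [16]. Suppose that $-\ln p_0$ is the sum of a function with Hessian at least $c$ and a function with oscillation at most $b$. Then $\int p\ln(p/p_0)\le Ce^b\sum_x\int p\,|\bar\partial_x\ln(p/p_0)|^2$. The same constant works for any product of such densities.

(II) *Stam's inequality* [17]. Let a density on $\mathbb C^M$ have entropy $-\int p\ln p=Mh$, and put $\mathcal J=\sum_x\int p|\bar\partial_x\ln p|^2$. Then $\mathcal J\ge\pi eMe^{-h}$. In particular, $\int p\ln p\le\mathcal J$.

(III) *Infrared bound* [18]. In a uniform gas in equilibrium on an even periodic grid, $n_k\le T/\varepsilon_k$ for $k\ne0$.

**Moment Bounds.** Consider a weight $\exp[-\psi^\dagger Q\psi-\frac{\beta g}2\sum|\psi_x|^4]$, where $Q$ is Hermitian with bounded absolute row sums. Integration by parts gives

$$(j+1)\langle|\psi_x|^{2j}\rangle=\langle|\psi_x|^{2j}\psi_x^*(Q\psi)_x\rangle+\beta g\langle|\psi_x|^{2j+4}\rangle.\tag{12}$$

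Applying Hölder's inequality at the site where the last moment is largest bounds every moment of $u_x$. Interpolating between two such matrices then gives, for the partition functions,

$$|\ln\mathcal Z(Q)-\ln\mathcal Z(Q')|\le C\sum_{xx'}|Q_{xx'}-Q'_{xx'}|.\tag{13}$$

For the dynamics, Itô's formula shows that $m_j=\max_x\langle|u_x|^{2j}\rangle$ obeys $\dot m_j\le C(1+m_j)-2j\gamma m_j^{1+1/j}$. All moments of $u_x(t)$ are therefore bounded in time. The moment bounds on $u$ are uniform as $g\to0$.

**Locality.** We prepare the initial state by running Eq. (2) from $t=-\infty$ at the initial parameters, with $\gamma+i$ replaced by $\gamma$. The energy is then uniformly convex, so there is a unique stationary solution, and it has the required Gibbs law. The entire trajectory is thus an odd function of $W$.

*Lemma 1.* Let $\psi,\psi'$ be solutions with bounded nonnegative potentials. Suppose that at sites with $d(z,x)<R$ their noises coincide and their potentials differ by at most $\eta$. At each other site, let the noises be equal or opposite. Then

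$$\|\psi_x(t)-\psi_x'(t)\|_2\le Ce^{Ct}(e^{-mR}+\eta),\qquad e^{-m}=\frac{6J}{6J+\mu_f}.\tag{14}$$

*Proof.* We use a path expansion of Lieb–Robinson type [19], with the damping controlling the unbounded nonlinearity. Put $\zeta_z=|\psi_z-\psi'_z|$. Inside the ball the noise cancels. For $t<0$, monotonicity of $|\psi|^2\psi$ gives

$$\dot\zeta_z\le\gamma\Big[-(6J+\mu_f)\zeta_z+J\sum_{z'\sim z}\zeta_{z'}+\eta|\psi_z'|\Big].$$

By stationarity, $(6J+\mu_f)\|\zeta_z\|_4\le J\sum_{z'\sim z}\|\zeta_{z'}\|_4+C\eta$. Iteration yields $\|\zeta_z(0)\|_4\le C(e^{-m[R-d(z,x)]}+\eta)$.

For $t>0$ we have instead

$$\dot\zeta_z\le\Gamma_z\zeta_z+C\sum_{z'\sim z}\zeta_{z'}+C\eta|\psi'_z|,\qquad\Gamma_z=C(1+|\psi_z|^2+|\psi'_z|^2).$$

We claim that every deterministic nearest-neighbour path $X(s)$ with $j$ jumps satisfies

$$\Big\|\exp\int_0^t\Gamma_{X(s)}(s)\,ds\Big\|_4\le e^{C(1+t+j)}.\tag{15}$$

To see this, set $\omega_z(s)=\sup_{s'\in[0,t]}e^{-d(z,X(s'))-|s-s'|}$. These weights are at most one, equal one on the path, obey $|\dot\omega_z|\le\omega_z$, and differ by at most a factor $e$ between neighbours. Summing over the $j+1$ segments of the path shows that $\sum_z\omega_z(0)$ and $\int_0^t\sum_z\omega_z$ are at most $C(1+t+j)$.

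The process $Y=\sum\omega_z|\psi_z|^2$ has drift at most $\sum\omega_z(C+C|\psi_z|^2-2\gamma g|\psi_z|^4)$. Its quadratic variation grows at a rate at most $CY$. The quartic term absorbs all the quadratic ones, so for each $b>0$ there is a $C_b$ for which $\exp[Y(s)+b\int_0^sY-C_b\int_0^s\sum\omega_z]$ is a supermartingale. Also $\ln\langle e^{Y(0)}\rangle\le C\sum\omega_z(0)$ by Eq. (13). Since $Y\ge|\psi_{X(s)}|^2$, and the same argument applies to $\psi'$, the Cauchy–Schwarz inequality proves Eq. (15).

Now iterate Duhamel's formula for $\zeta_x(t)$ backwards in time. Each path ends at time zero, on leaving the ball, or at a source term. The paths with $j$ jumps have total weight $(Ct)^j/j!$ apart from the exponential in Eq. (15), and leaving the ball requires $j\ge R$. Hölder's inequality gives

$$\|\zeta_x(t)\|_2\le C\sum_{j\ge0}\frac{(Ct)^j}{j!}e^{C(1+t+j)}\big[e^{-m(R-j)}+(1+t)\eta\big].$$

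Summing the series proves Eq. (14). ∎

*Proof of Eq. (5).* Reverse the sign of the noise at all sites closer to $x'$ than to $x$. The resulting field $\psi'$ has the same law as $\psi$, so

$$2G_{xx'}=\langle(\psi_x-\psi'_x)^*\psi_{x'}\rangle+\langle\psi_x'^*(\psi_{x'}+\psi'_{x'})\rangle.$$

Apply Lemma 1 with $R=d(x,x')/2$ and $\eta=0$, to $(\psi,\psi')$ at $x$ and to $(-\psi,\psi')$ at $x'$. This gives the first bound. The second follows from $N_{\rm ens}\le\max_x\sum_{x'}|G_{xx'}|$ and $|G_{xx'}|\le C$. ∎

**Entropy Relaxation.** This step is a quantitative version of Holley's method [10]. Define

$$S=\int p\ln(p/p_{\rm eq}),\qquad w_x=F_x+T\bar\partial_x\ln p,\qquad I=\sum_x\langle|w_x|^2\rangle.$$

The Fokker–Planck equation reads $\partial_tp=(\gamma+i)\sum_x\partial(pw_x)/\partial\psi_x+\text{c.c.}$ The time dependence of $p_{\rm eq}$ contributes $\langle\partial_t(\beta H)\rangle-\langle\partial_t(\beta H)\rangle_{\rm eq}$ to $\dot S$. Hence

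$$\dot S\le-2\gamma\beta I+(CV/\tau)\mathbf 1_{t<\tau},\qquad S(0)=0.\tag{16}$$

*Lemma 2.* For every integer $2\le R\le L$,

$$S\le CV/R+e^{CR^3}I.\tag{17}$$

*Proof.* Choose planes of sites in all three directions, with spacings between $R$ and $2R$. Their union $\mathcal W$ has at most $CV/R$ sites. Split $S$ into the relative entropy of the marginals on $\mathcal W$ and the mean conditional relative entropy.

Given $\psi_{\mathcal W}$, the Gibbs state factorizes over the cells, and $\psi_{\mathcal W}$ enters the cell energies linearly. Each on-site energy is uniformly convex up to a bounded function. By (I), the conditional part is at most $e^{CR^3}I$.

The marginal part equals

$$\int p_{\mathcal W}\ln p_{\mathcal W}+\beta\langle H_{\mathcal W}\rangle-\langle\ln\mathcal Z_{\rm in}(\psi_{\mathcal W})\rangle+\ln\mathcal Z .$$

Here $H_{\mathcal W}$ collects the terms involving only $\psi_{\mathcal W}$, and $\mathcal Z_{\rm in}$ is the partition function of the cells. Taking a marginal does not increase the Fisher information, so (II) bounds the first term by $\sum_{x\in\mathcal W}\beta^2\langle|w_x-F_x|^2\rangle\le C(I+|\mathcal W|)$. The second term is at most $C|\mathcal W|$.

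Jensen's inequality and the symmetry $\psi\to-\psi$ give $\mathcal Z_{\rm in}(\psi_{\mathcal W})\ge\mathcal Z_{\rm in}(0)$. Removing the couplings between $\mathcal W$ and the cells with Eq. (13) gives $\ln\mathcal Z\le\ln\mathcal Z_{\rm in}(0)+C|\mathcal W|$. Adding these bounds proves the lemma. ∎

Equations (16) and (17) imply $S/V\le C/R+(C/\tau)\int_0^{\min(t,\tau)}\exp[-e^{-CR^3}(t-s)]\,ds$. Treating $t\le2\tau$ and $t>2\tau$ separately, we find

$$\frac{S(t)}V\le\frac CR+\frac{Ce^{CR^3}}{\max(t,\tau)}.\tag{18}$$

Thus $S/V\to0$ whenever both $L$ and $\max(t,\tau)$ diverge.

**Uniqueness of Equilibrium Correlations.** A small value of $S/V$ does not by itself fix the momentum distribution, because the Gibbs state is not unique in the condensed phase. We now remove this ambiguity.

Let $\Pi(\nu,\lambda)=\lim V^{-1}\ln\mathcal Z$ for a uniform gas of chemical potential $\nu$, with the extra weight $\exp(\lambda\sum_x{\rm Re}\,\psi_x^*\psi_{x+r})$. Cutting the grid into large cubes and using Eq. (13) shows that the limit exists, does not depend on the boundary conditions, and is locally Lipschitz. It is also convex.

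*Lemma 3.* If $\Pi(\cdot,0)$ is differentiable at $\nu$, then $\Pi(\nu,\cdot)$ is differentiable at $0$, for every $r$.

*Proof.* We adapt arguments for Ising spins and plane rotators [20,21] to a fluctuating amplitude. The case $r=0$ is the hypothesis. For $r\neq0$, take two independent periodic copies, with parameters $\lambda>0$ (unprimed) and $-\lambda$ (primed). Write $D(M)=\langle M-M'\rangle$. The notation $\simeq0$ means that a quantity vanishes as $L\to\infty$ and then $\lambda\to0$.

Put $\psi=\rho e^{i\theta}$. Convexity, continuity in $\lambda$ and the hypothesis give $D(\rho_x^2)\simeq0$. By convexity it suffices to prove $D({\rm Re}\,\psi_x^*\psi_{x+r})\simeq0$.

*Step 1: positivity.* Call $M=\varrho\cos(\mathbf m\cdot\theta)$ admissible if $\mathbf m$ is an integer vector and $\varrho$ is a product of nonnegative, nondecreasing, polynomially bounded functions of single amplitudes. Substitute $\theta=\theta_+-\theta_-$ and $\theta'=\theta_++\theta_-$, which preserves the uniform measure on angles. Then

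$$M\pm M'=(\varrho\pm\varrho')\cos(\mathbf m\cdot\theta_+)\cos(\mathbf m\cdot\theta_-)+(\varrho\mp\varrho')\sin(\mathbf m\cdot\theta_+)\sin(\mathbf m\cdot\theta_-).$$

Apart from single-site factors, the joint weight is the exponential of a positive combination of such terms. Following Ginibre [20], expand it in a power series. Every angular integral is a square. Every radial integral expands into products of single-site integrals, whose integrands are either nonnegative or odd under $\rho_x\leftrightarrow\rho_x'$. Therefore

$$\langle(M-M')K\rangle\ge0\tag{19}$$

if $K$ is a nonnegative symmetric function of $(\rho_x,\rho'_x)$, or if $K=k(\theta_+)k(\theta_-)$ with $k$ real. In particular $D(M)\ge0$.

*Step 2: amplitudes.* Suppose that $M$ is admissible and $D(M)\simeq0$. For bounded symmetric $k(\rho_x,\rho'_x)$, Eq. (19) with $K=\sup|k|\pm k$ gives $\langle(M-M')k\rangle\simeq0$. Truncation and the moment bounds extend this to polynomially bounded $k$.

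Let $\alpha$ be a smooth function of $\rho_x^2$ with polynomially bounded derivative. Taking $M=\rho_x^2$ and $k=(\alpha-\alpha')/(\rho_x^2-\rho_x'^2)$ gives $D(\alpha)\simeq0$. The identity

$$D(M\alpha)=\langle(M-M')(\alpha+\alpha')\rangle+\langle M\rangle D(\alpha)-\langle\alpha\rangle D(M)$$

then shows that $D(M)\simeq0$ implies $D(M\alpha)\simeq0$.

*Step 3: neighbouring phases.* Subtract Eq. (12) with $j=0$ for the two copies. Since $D(\rho_x^2)\simeq0$ and $D(\rho_x^4)\simeq0$, we obtain $\sum_{z\sim x}D(\rho_x\rho_zB)\simeq0$, where $B=\cos(\theta_x-\theta_z)$. Each term is nonnegative, so each is $\simeq0$.

Use Step 2 to multiply by $(\rho_x^2+\epsilon)^{-1/2}$ and then by $(\rho_z^2+\epsilon)^{-1/2}$. Letting $\epsilon\to0$ gives $D(B)\simeq0$. This limit is uniform, because the conditional density of $\psi_x$ is bounded whenever the fields coupled to it are bounded.

We also have $\langle B\rangle\ge c$. Indeed, the expansion of Step 1 still applies if all couplings except the bond $xz$ are deleted from the second copy. Hence $\langle B\rangle$ is at least its positive two-site value.

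*Step 4: distant phases.* Suppose that $M=\cos(\mathbf m\cdot\theta)$ has $D(M)\simeq0$, and let $B$ belong to any bond. For every real $s$, the factor $e^{sBB'}$ has the form $k(\theta_+)k(\theta_-)$. The function $s\mapsto\langle(M-M')e^{sBB'}\rangle$ is therefore nonnegative. It is $\simeq0$ at $s=0$ and has bounded second derivative on $[-1,1]$. Its first derivative at zero must then satisfy

$$\langle B\rangle D(MB)-\langle MB\rangle D(B)\simeq0,$$

so $D(MB)\simeq0$. Now $2MB$ is the sum of the two cosines $\cos[\mathbf m\cdot\theta\pm(\theta_x-\theta_z)]$. Both have $D\ge0$, so both have $D\simeq0$. Induction along a path gives $D(\cos(\theta_x-\theta_{x+r}))\simeq0$.

Finally, use Step 2 to multiply by $(\rho^2+\epsilon)^{1/2}$ at both endpoints, and let $\epsilon\to0$. ∎

**Identification of the Condensate.** We now prove Theorem 1. By compactness, it is enough to consider sequences along which $L$ and $\max(t,\tau)$ diverge and $(\mu(t),T(t))$ converges to some $(\mu,T)$.

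*Profile and momentum distribution.* Let $O=\sum_x\chi(x/L)\,{\rm Re}\,\psi_x^*\psi_{x+r}$. Cut the grid into large cubes, and freeze $U$ and $\chi$ in each. Equation (13) gives

$$V^{-1}\ln\langle e^{\lambda O}\rangle_{\rm eq}\to\overline{\Pi(\mu-U,\lambda\chi)-\Pi(\mu-U,0)},\tag{20}$$

where the bar denotes an average over $y$. A convex function has at most countably many kinks, and the level sets of the harmonic trap have zero volume. Lemma 3 therefore applies at almost every $y$, whatever the values of $\mu$ and $T$. By dominated convergence, the right side of Eq. (20) is differentiable at $\lambda=0$.

Apply the entropy inequality $\lambda\langle O\rangle\le S+\ln\langle e^{\lambda O}\rangle_{\rm eq}$ with both signs of $\lambda$. By Eq. (18), both $\langle O\rangle/V$ and $\langle O\rangle_{\rm eq}/V$ converge to that derivative. The case $r=0$ is the first claim in Eq. (4). For $\chi=1$ we have $\langle O\rangle=\sum_k n_k\cos(k\cdot r)$. Approximating $(1-|k|/\kappa)_+$ uniformly by cosine polynomials gives the second claim.

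The limit of $N^{\rm eq}_\kappa/V$ is the same along all such sequences, so it is continuous in $(\mu,T)$. Its decreasing limit $n_0$ therefore exists and is upper semicontinuous.

*Single-run condensate number.* Let $P$ project onto $|k|<\kappa$, so that ${\rm Tr}P\le C\kappa^3V$ for large $L$. Write $|\cdot|$ for the Euclidean norm. Integration by parts gives

$$\langle|PF|^2\rangle={\rm Re}\langle(PF)^\dagger w\rangle+T\,{\rm Tr}\big(P\langle\partial F/\partial\psi\rangle\big).$$

The matrix $\langle\partial F/\partial\psi\rangle$ has bounded norm, so $\langle|PF|^2\rangle\le I+C\kappa^3V$. Equations (16) and (18) give $\int_t^{t+\tau_w}I=o(V)$. Integrating Eq. (2), we find for every snapshot time $t'$ in the window

$$\langle|P\psi(t')-P\psi(t)|^2\rangle\le C\kappa^3V+o(V).$$

Now use $P\psi(t)/|P\psi(t)|$ as a trial vector for the time-averaged matrix. Minkowski's inequality gives

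$$\sqrt{N_{\rm run}/V}\ge\sqrt{N_\kappa(t)/V}-C\kappa^{3/2}-o(1).$$

Letting $\kappa\to0$ and using the upper semicontinuity of $n_0$ proves the third claim. ∎

*Equilibrium statements.* In a uniform gas, the same integration by parts for the single mode $k=0$ gives $0\le T(2g\langle|\psi_x|^2\rangle-\nu)$. By (III), that mode then holds at least $\nu/2g-n_c$ atoms per site as $L\to\infty$. By Eq. (20), $N_\kappa^{\rm eq}/V$ in the trap converges to the average of its uniform values. Hence

$$n_0\ge\overline{[(\mu-U)/2g-n_c]_+},$$

which is positive for $\mu>2gn_c$. Also, $N^{\rm eq}_{\rm ens}\ge\max_kn_k^{\rm eq}\ge N_\kappa^{\rm eq}/{\rm Tr}P$. Its lower limit is at least $cn_0/\kappa^3$ for every $\kappa$, which completes Theorem 2. ∎

**Weak-Coupling Analysis.** Matching linear growth to local saturation is an idea of Suzuki and of Kawasaki, Yalabik and Gunton [22]. It was made rigorous for a real field in Ref. [12].

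Since $L\to\infty$ is taken first, Lemma 1 lets us replace the trap by the constant $U(y)$. We may therefore work in a translation-invariant gas. From here on, constants are also independent of $g$.

*Linear field.* Let $\phi$ solve the equation for $u$ without its cubic term, with the same noise and preparation. It is a circular Gaussian field with

$$\langle\phi_x^*\phi_{x+r}\rangle=2\gamma g\int_{-\infty}^tT(s)\,e^{A(t)-A(s)}\,\mathcal K_{2\gamma(t-s)}(r)\,ds .\tag{21}$$

Here $\mathcal K_s(r)=(4\pi Js)^{-3/2}[e^{-|r|^2/4Js}+o(1)]$ is the lattice heat kernel, with an error uniform in $r$ as $s\to\infty$. Let $n_{\rm lin}(t)$ be the value of Eq. (21) at $r=0$. We define $t_*$ as the last time at which $n_{\rm lin}=\nu$.

The function $A$ is convex and has bounded slope. Since $\tau=O(\Lambda)$, it obeys $A(s)\ge c\min\{(s-t_c)^2/\Lambda,|s-t_c|\}$. It follows that $n_{\rm lin}\le Cg\Lambda^{1/2}$ before $t_c$, and that afterwards

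$$cg\,(1+t-t_c)^{-3/2}\le n_{\rm lin}e^{-A}\le Cg\Lambda^{1/2}.$$

As $\nu(t_c+1)\ge c/\Lambda$, the time $t_*$ exists, exceeds $t_c+1$, and satisfies $A(t_*)=\Lambda+O(\ln\Lambda)$. Thus $t_*-t_c$ is of order $\Lambda$, and convexity gives $\nu_*\ge c$. After the midpoint $t_m=(t_c+t_*)/2$ we have $\nu\ge\nu_*/2$ and $0\le\dot\nu\le C/\Lambda$.

The weight $e^{-A(s)}$ is negligible to all powers of $\Lambda$ outside $|s-t_c|\le\Lambda^{3/4}$. For $t_m\le t\le t_*+O(1)$, the product $n_{\rm lin}e^{-A}$ is therefore asymptotically proportional to $(t-t_c)^{-3/2}$. At fixed $\sigma$ we get $n_{\rm lin}=\nu_*e^\sigma+o(1)$, and the normalized covariance is $f+o(1)$.

*Linear stage.* For $\Delta=u-\phi$, Young's inequality gives $-{\rm Re}[(\gamma+i)\Delta^*|u|^2u]\le C|\Delta||\phi|^3$. The kinetic term is dissipative on average, so

$$\|\Delta(t)\|_2\le C\int_{-\infty}^te^{[A(t)-A(s)]/2}\,n_{\rm lin}(s)^{3/2}\,ds .$$

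Let $t\le t_*$. Because $A(t_m)\le A(t_*)/2$, the range $s\le t_m$ contributes at most $g^{1/2}\Lambda^C$. For $s\ge t_m$ we use $n_{\rm lin}(s)\le Cn_{\rm lin}(t)e^{A(s)-A(t)}$ and $\nu\ge c$. Hence

$$\|u_x(t)-\phi_x(t)\|_2\le Cn_{\rm lin}(t)^{3/2}+o(1).\tag{22}$$

This proves the claim of Theorem 3 for times before the window.

*Saturation.* Fix a small $\epsilon$ and a large $M$. Let $t_1$ be the time at which $e^{\sigma}=\epsilon^2$, and set $Z_x=\phi_x(t_1)/\sqrt{n_{\rm lin}(t_1)}$. Let $\tilde Z_x$ be its projection onto the disc of radius $M$. Solve $\dot{\bar u}=(\gamma+i)(\nu_*-|\bar u|^2)\bar u$ at each site, starting from $\bar u(t_1)=\sqrt{\nu_*}\,\epsilon\tilde Z$. The solution is

$$\bar u=\sqrt{\nu_*}\,e^{i\nu_*(t-t_1)}\,e^{\sigma/2}\tilde Z\,\big[1+(e^\sigma-\epsilon^2)|\tilde Z|^2\big]^{-a}.$$

It is a Lipschitz function of $Z_x$. Since $\|Z_x-Z_z\|_2\to0$ for neighbouring sites, the discrete Laplacian of $\bar u$ tends to zero in $L^2$. The noise and $\nu-\nu_*$ also vanish as $g\to0$ on this bounded time interval.

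For $\Delta=u-\bar u$, Young's inequality gives $-{\rm Re}[(\gamma+i)\Delta^*(|u|^2u-|\bar u|^2\bar u)]\le C|\bar u|^2|\Delta|^2$. Consequently

$$\frac d{dt}\|\Delta\|_2^2\le(2\gamma\nu_*+C\sup|\bar u|^2)\|\Delta\|_2^2+o(1).$$

Here $\int\sup|\bar u|^2dt\le\ln(1+M^2e^\sigma)/2\gamma$. By Eq. (22), the initial error is at most $C\epsilon(\epsilon^2+e^{-M^2/2})+o(1)$. Gronwall's inequality yields

$$\|\Delta\|_2\le Ce^{\sigma/2}(1+M^2e^\sigma)^C(\epsilon^2+e^{-M^2/2})+o(1).$$

Taking $g\to0$, then $\epsilon\to0$, then $M\to\infty$ proves Eq. (7).

*Later times.* Define

$$n=\langle|u_x|^2\rangle,\qquad E=\frac J2\sum_{z\sim x}\langle|u_x-u_z|^2\rangle,\qquad X=E+\tfrac12\langle(|u_x|^2-\nu)^2\rangle.$$

By the previous step and the moment bounds, $X/\nu^2$ at $\sigma=\sigma_0$ tends to $\frac12\mathbb E(1+e^{\sigma_0}|Z|^2)^{-2}$. This vanishes as $\sigma_0\to\infty$. Since $(n-\nu)^2\le2X$, it remains to show that $X/\nu^2$ cannot grow afterwards.

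Let $h=-V^{-1}\int p\ln p$. The free-energy balance and Itô's formula give, respectively,

$$\dot X\le\dot\nu(\nu-n)+gT\dot h,\qquad\nu(\nu-n)=2X-E-gT+\dot n/2\gamma .$$

Combining them,

$$\frac d{dt}\frac X{\nu^2}\le\frac{\dot\nu}{2\gamma\nu^3}\,\dot n+\frac{gT}{\nu^2}\,\dot h.\tag{23}$$

Comparison with a Gaussian gives $h\le\ln(\pi en/g)\le C\Lambda$. By (II),

$$\dot h=2\gamma[T\mathcal J/V-(6J-\nu+2n)]\ge ce^{-h}-C.$$

The bracket vanishes in the initial equilibrium state, so $h\ge-C$ initially and hence at all times.

In Eq. (23), the coefficient of $\dot n$ has size and total variation $O(1/\Lambda)$, and that of $\dot h$ has size and total variation $O(g)$. Integration by parts shows that $X/\nu^2$ increases by at most $O(1/\Lambda+g\Lambda)$. This completes Theorem 3. ∎

At positions with $U(y)\ge\mu_f$, the inequality $\dot n\le2\gamma(gT-n^2)$ gives $n\to0$. Equations (8) and (9) then follow from the condition $A=\Lambda$ and dominated convergence over $y$.

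**Correlation Function Analysis.** Let $L_j^{(1)}$ be the Laguerre polynomials. The complex Hermite polynomials $e_j(z)=zL_j^{(1)}(|z|^2)/\sqrt{j+1}$ span the functions of the form $z$ times a radial function. They obey $\mathbb E[e_j(Z)^*e_l(Z')]=\delta_{jl}f^{2j+1}$. Expanding $\Phi_\sigma$ in them shows that $g_1$ is a convex combination of $f,f^3,f^5,\dots$. Since $\Phi_\sigma$ is not linear, $g_1<f$ for $0<f<1$.

As $\sigma\to\infty$, $\Phi_\sigma(z)$ tends to $z|z|^{-2a}$ up to a constant phase. The coefficients of this function are

$$\frac1{\sqrt{j+1}}\int_0^\infty s^{1-a}L_j^{(1)}(s)\,e^{-s}ds=\frac{\Gamma(2-a)\,(a)_j}{j!\,\sqrt{j+1}},$$

where $(a)_j$ is the rising factorial. Summing their squared moduli against $f^{2j+1}$ gives Eq. (10), whose prefactor is $|\Gamma(2-a)|^2$.

For Eq. (11), write $Z'=fZ+\sqrt{1-f^2}\,Y$ with $Y$ an independent standard complex Gaussian. At fixed $q$ and $\gamma\to0$, the product of the two saturated fields tends to $\exp[-iq\,{\rm Re}(Y/Z)]$. Its mean is $\int_0^\infty e^{-s-q^2/4s}ds=qK_1(q)$.
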